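\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\check{\mathsf{R}}}
\newcommand{\Df}{\mathsf{D}}
\newcommand{\VV}{\mathsf{V}}
\newcommand{\MM}{\mathsf{M}}
\newcommand{\TL}{\mathsf{TL}}
\newcommand{\End}{\mathsf{End}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\sft}{\mathsf{t}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\ot}{\otimes}
\newcommand{\half}{\frac{1}{2}}

\title[Leading Words for the Drinfeld Double of the Taft Algebra]{Leading Words and Tensor Centralizers for the\\ Drinfeld Double of the Taft Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16T05. Secondary 16T25, 20C08}
\keywords{Drinfeld double, Taft algebra, Temperley-Lieb algebra, centralizer algebra, Dyck word}

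\begin{document}

\begin{abstract}
Let $\Df_n$ be the Drinfeld double of the Taft algebra at a primitive $n$th root of unity $q$, where $n\ge 2$, and let $\VV$ be a two-dimensional simple $\Df_n$-module. Benkart, Biswal, Kirkman, Nguyen, and Zhu proved that the R-matrix identifies the Temperley-Lieb algebra $\TL_k(-q^{\half}-q^{-\half})$ with $\End_{\Df_n}(\VV^{\ot k})$ for $1\le k\le 2n-2$. We give a short proof that uses no projective modules, fusion rules, or dimension counts. The Temperley-Lieb diagrams have the Dyck words as their leading terms, and an elementary inequality shows that in this range no other leading term is possible. The proof includes the faithfulness of the action, and it shows that the bound $2n-2$ is sharp for every $n$.
\end{abstract}
\maketitle

\section{Introduction}

The Drinfeld double $\Df_n$ of the Taft algebra is a basic example of a quasitriangular Hopf algebra that is not semisimple. It is a close relative of the small quantum group of $\mathfrak{sl}_2$, and Chen \cite{Chen99,Chen00,Chen02} has described its R-matrix and its modules. Its two-dimensional simple modules $\VV=\VV(2,r)$ are indexed by $r\in\ZZ_n=\ZZ/n\ZZ$.

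Benkart, Biswal, Kirkman, Nguyen, and Zhu \cite{BBKNZ} studied the centralizer algebras $\End_{\Df_n}(\VV^{\ot k})$. They showed that the R-matrix defines an action of a Temperley-Lieb algebra on $\VV^{\ot k}$, and their main result \cite[Thm.~1.4]{BBKNZ} says that this action gives the whole centralizer when $k\le 2n-2$. Their proof decomposes $\VV^{\ot k}$ into simple and projective summands with Chen's fusion rules, determines the homomorphisms between the summands, and compares path counts in two Bratteli diagrams. The faithfulness of the action is quoted from \cite{GW,Martin}. For the restricted quantum group, the corresponding theorem was obtained earlier by Gainutdinov, Saleur, and Tipunin \cite{GST}, also by means of fusion rules (see the account in \cite[Props.~2.1 and 3.1]{Moore}).

In this paper we prove the theorem of \cite{BBKNZ} by looking at a single matrix entry of each endomorphism. Our only inputs, apart from the formalities of Hopf algebras, are the presentation and R-matrix of $\Df_n$ and the diagram basis of the Temperley-Lieb algebra. In the statements, $\xi=-(q^{\half}+q^{-\half})$ and $\lambda_r=q^{-r(r+1)}$, and $\R_i$ denotes the R-matrix followed by the flip, acting on factors $i$ and $i+1$.

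\begin{theorem}{\rm (Theorem \ref{thm:faithful})}
Let $n\ge2$, $r\in\ZZ_n$, and $\VV=\VV(2,r)$. For all $k\ge1$, the assignment $\sft_i\mapsto q^{\half}(\lambda_r^{-1}\R_i-\id)$ defines an injective algebra homomorphism $\pi:\TL_k(\xi)\to\End_{\Df_n}(\VV^{\ot k})$.
\end{theorem}

In Section \ref{S3}, we index the matrix entries of an endomorphism by words of length $2k$ in two letters, and we call the lexicographically largest word with a nonzero entry the leading word. The leading word of a Temperley-Lieb diagram is its own Dyck word, and this gives faithfulness. This part of the argument is classical in spirit. Cup diagrams for invariants go back to Rumer, Teller, and Weyl \cite{RTW}, and their expansions in the tensor basis were studied by Frenkel and Khovanov \cite{FK}. Leading terms were used for $\mathfrak{sl}_3$-webs by Khovanov and Kuperberg \cite{KK}. Do\v{s}en, Kovijani\'c, and Petri\'c \cite{DKP} proved the faithfulness of Brauer's representation of the Temperley-Lieb algebra by ordering matrix entries.

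The new step is in Section \ref{S4}. Suppose that the leading word of a $\Df_n$-endomorphism has $k$ letters of each kind but is not a Dyck word, and cut it at a place where the Dyck condition fails. One nilpotent generator of $\Df_n$ forces at least $n$ copies of the second letter before the cut, and the other forces at least $n-1$ copies after it. Thus $k\ge 2n-1$. The same inequality excludes words with unequal numbers of the two letters, and the main theorem follows.

\begin{theorem}{\rm (Theorem \ref{thm:main})}
For all $n\ge2$ and $r\in\ZZ_n$, the map $\pi$ is an isomorphism when $1\le k\le 2n-2$.
\end{theorem}

The failure of surjectivity beyond this range is illustrated in \cite{BBKNZ} by a table of dimensions for $n=5$. In Proposition \ref{prop:sharp} we exhibit an endomorphism outside the image of $\pi$ for all $n\ge2$ and $k\ge 2n-1$. It is an analogue of the extra generators found for the restricted quantum group in \cite{GST,Moore} and for the small quantum group in \cite{BDM}.

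\section{Preliminaries}\label{S2}

\emph{We fix an integer $n\ge2$, an algebraically closed field $\kk$ of characteristic zero, a primitive $n$th root of unity $q\in\kk$, and a square root $q^{\half}$ of $q$. We write $[m]=1+q+\cdots+q^{m-1}$, so that $[m]\ne0$ for $1\le m\le n-1$, and we set $\kappa=1-q^{-1}\neq0$.}

\medskip\noindent
{\bf The double and its two-dimensional modules.}
By \cite{Chen99}, the Hopf algebra $\Df_n$ has generators $a,b,c,d$ and relations
\begin{gather*}
ba=qab,\qquad ca=qac,\qquad db=qbd,\qquad dc=qcd,\qquad bc=cb,\\
da-qad=1-bc,\qquad a^n=d^n=0,\qquad b^n=c^n=1.
\end{gather*}
The elements $b$ and $c$ are grouplike, $\varepsilon(a)=\varepsilon(d)=0$, and
\[
\Delta(a)=a\ot b+1\ot a,\qquad \Delta(d)=d\ot c+1\ot d,\qquad S(a)=-ab^{-1},\qquad S(d)=-dc^{-1}.
\]
By \cite[Thm.~3.6]{Chen99}, $\Df_n$ is quasitriangular with R-matrix
\begin{equation}\label{eq:R}
\mathcal R=\frac1n\sum_{m,s,t=0}^{n-1}\frac{q^{-tm}}{[s]!}\,a^sb^t\ot c^md^s,\qquad\text{where } [s]!=[1][2]\cdots[s].
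\end{equation}
The module $\VV(2,r)$ has a \emph{standard basis} $x,y$ (written $v_1,v_2$ in \cite{BBKNZ}) with
\begin{equation}\label{eq:action}
\begin{aligned}
ax&=y,&\quad dx&=0,&\quad bx&=q^rx,&\quad cx&=q^{-r-1}x,\\
ay&=0,& dy&=\kappa x,& by&=q^{r+1}y,& cy&=q^{-r}y.
\end{aligned}
\end{equation}

\medskip\noindent
{\bf Words.}
A module $\VV(2,r_1)\ot\cdots\ot\VV(2,r_N)$ has as a basis the words of length $N$ in $x$ and $y$. Let $|u|_x$ and $|u|_y$ count the two letters in a word $u$. A vector has \emph{type} $(i,j)$ if all its words have $|u|_x=i$ and $|u|_y=j$. The generator $a$ sends a word to a combination of words in which one $x$ has become $y$, the generator $d$ does the opposite, and $b$ and $c$ act diagonally.

We order words of a given length lexicographically, with $x>y$. The largest word occurring in a nonzero vector is its \emph{leading word}. A \emph{Dyck word} is a word with equally many $x$'s and $y$'s such that $|u|_x\ge|u|_y$ for each prefix $u$. The empty word and the whole word count as prefixes.

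\medskip\noindent
{\bf Endomorphisms as invariants.}
For a finite-dimensional module $W$ over a Hopf algebra, the usual identification $\End_\kk(W)=W\ot W^*$ takes the module endomorphisms onto the \emph{invariants}, the vectors on which each $h$ acts by $\varepsilon(h)$. Here $(hf)(w)=f(S(h)w)$ for $f\in W^*$, and $(W_1\ot W_2)^*\cong W_2^*\ot W_1^*$.

Let $\VV=\VV(2,r)$. The vectors $y^*$ and $-q^{-r}x^*$ of $\VV^*$, in this order, satisfy \eqref{eq:action} with $-r-1$ in place of $r$. Taking them as the standard basis, we identify
\[
\End_\kk(\VV^{\ot k})=\MM_k:=\VV(2,r)^{\ot k}\ot\VV(2,-r-1)^{\ot k},
\]
so that $\End_{\Df_n}(\VV^{\ot k})$ is the space of invariants of $\MM_k$. The matrix unit sending the word $v$ to the word $u$ becomes a nonzero multiple of the word $u\bar v$, where $\bar v$ is $v$ read backwards with $x$ and $y$ interchanged. In particular, each nonzero endomorphism has a leading word, of length $2k$. By \eqref{eq:action},
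\begin{equation}\label{eq:weight}
b\text{ and }c\text{ act by }q^{\,j-k}\text{ on the vectors of type }(2k-j,j)\text{ in }\MM_k.
\end{equation}

\section{Temperley-Lieb actions}\label{S3}

\subsection{The action of the generators}

The Temperley-Lieb algebra $\TL_k(\xi)$ is generated by $\sft_1,\dots,\sft_{k-1}$ subject to
\[
\sft_i^2=\xi\sft_i,\qquad \sft_i\sft_{i\pm1}\sft_i=\sft_i,\qquad \sft_i\sft_j=\sft_j\sft_i\quad(|i-j|>1).
\]
Let $\VV=\VV(2,r)$, and let $\R$ be the action of $\mathcal R$ on $\VV^{\ot2}$ followed by the flip. It commutes with $\Df_n$ because $\mathcal R$ is an R-matrix. Put $e=q^{\half}(\lambda_r^{-1}\R-\id)$, and let $e_i$ be $e$ acting on factors $i$ and $i+1$ of $\VV^{\ot k}$.

\begin{lemma}\label{lem:action}
The assignment $\sft_i\mapsto e_i$ defines a homomorphism $\pi:\TL_k(\xi)\to\End_{\Df_n}(\VV^{\ot k})$. The $(u,v)$-entry of $e$ is nonzero exactly when $u,v\in\{xy,yx\}$.
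\end{lemma}

\begin{proof}
If $z,z'\in\VV$ and $bz=q^jz$, then the sum over $t$ in \eqref{eq:R} selects $m\equiv j \pmod n$. Hence $\mathcal R(z\ot z')=z\ot c^jz'+az\ot c^jdz'$. It follows that $\lambda_r^{-1}\R$ fixes $xx$ and $yy$, and sends $xy$ to $\kappa\,xy+q^r\,yx$ and $yx$ to $q^{-r-1}xy$. Thus $e=\omega\varphi$, where $\omega:\kk\to\VV^{\ot2}$ and $\varphi:\VV^{\ot2}\to\kk$ are the linear maps given by
\[
\omega(1)=xy-q^{r+1}yx,\qquad \varphi(xy)=-q^{-\half},\qquad\varphi(yx)=q^{-r-\half},\qquad\varphi(xx)=\varphi(yy)=0.
\]
This proves the claim about entries. Since $\varphi\omega=\xi$, we have $e_i^2=\xi e_i$. On the basis $x,y$,
\[
(\varphi\ot\id)(\id\ot\omega)=\operatorname{diag}(q^{r+\half},q^{-r-\half}),\qquad
(\id\ot\varphi)(\omega\ot\id)=\operatorname{diag}(q^{-r-\half},q^{r+\half}).
\]
These two maps are mutually inverse, which gives $e_ie_{i\pm1}e_i=e_i$. The remaining relation is clear.
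\end{proof}

\subsection{The leading word of a diagram}

A \emph{$k$-diagram} is a noncrossing pairing, by strands, of $k$ points on the top and $k$ points on the bottom of a rectangle. The diagram of $\sft_i$ has two \emph{turns}, which join positions $i$ and $i+1$ at the top and at the bottom, and its other strands are vertical. We use the standard diagram basis of Jones and Kauffman \cite{Jones,Kauffman} in the following form (see \cite[Sec.~2]{RSA} for a proof, which works over any field). Each $k$-diagram $D$ can be obtained by stacking diagrams of generators without creating a closed loop, and the corresponding monomials $\sft_D$, one for each $D$, form a basis of $\TL_k(\xi)$.

Number the boundary points $1,\dots,2k$ clockwise from the top left. Let $u_D$ be the word with $x$ at the smaller end and $y$ at the larger end of each strand of $D$. Reading $x$ and $y$ as opening and closing parentheses shows that $D\mapsto u_D$ is a bijection from the $k$-diagrams to the Dyck words of length $2k$.

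\begin{lemma}\label{lem:diagram}
The endomorphism $\pi(\sft_D)$ is nonzero, and its leading word is $u_D$.
\end{lemma}

\begin{proof}
Write $u$ along the top and $v$ along the bottom of the stack defining $\sft_D$. By the rule for multiplying matrices, the $(u,v)$-entry of $\pi(\sft_D)$ is a sum over all ways of writing words along the intermediate rows. By Lemma \ref{lem:action}, a term is nonzero exactly when each vertical segment joins equal letters and each turn joins different letters. There are no closed loops, so these conditions determine the intermediate letters from $u$ and $v$. Hence at most one term is nonzero.

A strand makes an even number of turns if and only if it joins the top to the bottom. So the entry is nonzero exactly when these strands join equal letters and all other strands join different letters. Equivalently, the word $u\bar v$ has different letters at the two ends of every strand. The largest such word is $u_D$.
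\end{proof}

\begin{theorem}\label{thm:faithful}
For all $n\ge2$, $r\in\ZZ_n$, and $k\ge1$, the homomorphism $\pi:\TL_k(\xi)\to\End_{\Df_n}(\VV^{\ot k})$ is injective.
\end{theorem}

\begin{proof}
The endomorphisms $\pi(\sft_D)$ have distinct leading words, so they are linearly independent.
\end{proof}

\section{Leading words and centralizer algebras}\label{S4}

\subsection{An inequality for prefixes}

The next lemma is the heart of the proof. We allow an arbitrary exponent $m$ so that the letters can be removed one at a time.

\begin{lemma}\label{lem:key}
Let $w$ be a nonzero vector of $\VV(2,r_1)\ot\cdots\ot\VV(2,r_N)$, and let $m\ge0$.
\begin{itemize}
\item[{\rm(a)}] If $d^mw=0$, then $|u|_x+m>\min(|u|_y,\,n-1)$ for each prefix $u$ of the largest word of $w$.
\item[{\rm(b)}] If $a^mw=0$, then $|u|_y+m>\min(|u|_x,\,n-1)$ for each prefix $u$ of the smallest word of $w$.
\end{itemize}
\end{lemma}

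\begin{proof}
(a) We use induction on the length of $u$, for all modules and all $m$ at once. Since $w\ne0$, we have $m\ge1$. The inequality is then clear if $u$ is empty or $m\ge n$. So we assume that $u$ is nonempty and $[m]\ne0$, and we write $w=x\ot w'+y\ot w''$.

As $d^2$ kills the first factor and $dc=qcd$, the element $\Delta(d)^m$ acts as $1\ot d^m+[m]\,d\ot cd^{m-1}$. Thus $d^mw=0$ says that
\begin{equation}\label{eq:strip}
d^mw''=0\qquad\text{and}\qquad d^mw'=-\kappa[m]\,cd^{m-1}w''.
\end{equation}

\textbf{Case 1:} $w'\ne0$. Then $u=xu'$, where $u'$ is a prefix of the largest word of $w'$. Applying $d$ to the second equation in \eqref{eq:strip} and using the first gives $d^{m+1}w'=0$. By induction, $|u'|_x+m+1>\min(|u'|_y,n-1)$, which is the claim.

\textbf{Case 2:} $w'=0$. Then $u=yu'$, where $u'$ is a prefix of the largest word of $w''$. Now \eqref{eq:strip} gives $d^{m-1}w''=0$. By induction, $|u|_x+m-1>\min(|u|_y-1,n-1)$, which implies the claim.

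(b) In the same way, $\Delta(a)^m$ acts as $1\ot a^m+q^{1-m}[m]\,a\ot ba^{m-1}$, so $a^mw=0$ says that
\[
a^mw'=0\qquad\text{and}\qquad a^mw''=-q^{1-m}[m]\,ba^{m-1}w'.
\]
The proof of (a) applies with the roles of $x$ and $y$, and of $w'$ and $w''$, interchanged.
\end{proof}

Taking $m=1$ and $u$ the whole word, we see that a nonzero vector $w$ of type $(i,j)$ satisfies
\begin{equation}\label{eq:type}
dw=0\ \Longrightarrow\ i\ge\min(j,n-1),\qquad\qquad aw=0\ \Longrightarrow\ j\ge\min(i,n-1).
\end{equation}

\subsection{The centralizer algebra}

\begin{proposition}\label{prop:dyck}
If $k\le 2n-2$, then the leading word of each nonzero invariant $w\in\MM_k$ is a Dyck word.
\end{proposition}

\begin{proof}
Each generator of $\Df_n$ shifts types by a fixed amount, so the components of $w$ of the various types are again invariants. A nonzero component of type $(i,j)$ has $i+j=2k$, and $j\equiv k\pmod n$ by \eqref{eq:weight}. If $i\ne j$, then the smaller of the two is at most $k-n<n-1$, contrary to \eqref{eq:type}. Therefore $w$ has type $(k,k)$.

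Suppose that the leading word of $w$ has a prefix $u$ with $|u|_x<|u|_y$. Since $dw=0$, Lemma \ref{lem:key}(a) gives $|u|_x\ge n-1$, and so
\[
|u|_y\ge n.
\]
Write $w=u\ot z+\sum_{v<u}v\ot z_v$, where $v$ runs over words of the same length as $u$, and $z\ne0$. We have $\Delta(a)=a\ot b+1\ot a$, and $a$ sends each word to a combination of smaller words. Hence the coefficient of $u$ in $aw=0$ is $az$, so $az=0$. The vector $z$ has type $(k-|u|_x,\,k-|u|_y)$, in which the second entry is smaller than the first. Now \eqref{eq:type} gives
\[
k-|u|_y\ge n-1.
\]
Adding the two displayed inequalities yields $k\ge2n-1$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:main}
Let $n\ge2$, $r\in\ZZ_n$, and $\VV=\VV(2,r)$. Then $\pi:\TL_k(\xi)\to\End_{\Df_n}(\VV^{\ot k})$ is an isomorphism for $1\le k\le2n-2$.
\end{theorem}

\begin{proof}
The map is injective by Theorem \ref{thm:faithful}. By Proposition \ref{prop:dyck}, a nonzero $f\in\End_{\Df_n}(\VV^{\ot k})$ has leading word $u_D$ for some diagram $D$. By Lemma \ref{lem:diagram}, subtracting a multiple of $\pi(\sft_D)$ from $f$ leaves either $0$ or a $\Df_n$-endomorphism with a smaller leading word. There are finitely many words, so repeating this step shows that $f$ lies in the image of $\pi$.
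\end{proof}

\subsection{Sharpness of the bound}

The following complement is not needed for Theorem \ref{thm:main}.

\begin{proposition}\label{prop:sharp}
For all $n\ge2$, $r\in\ZZ_n$, and $k\ge2n-1$, the map $\pi$ is not surjective.
\end{proposition}

\begin{proof}
Let $z=x^{\ot(4n-2)}\in\MM_{2n-1}$ and $w=a^{n-1}z$. If $w$ were zero, Lemma \ref{lem:key}(b) applied to $z$ would give $n-1>n-1$, so $w\ne0$. We have $aw=0$ because $a^n=0$, and $bw=cw=w$ by \eqref{eq:weight}. Induction on $m$ gives
\[
da^m=q^ma^md+[m]\,a^{m-1}(1-q^{m-1}bc).
\]
Since $dz=0$ and $bcz=q^2z$, the case $m=n-1$ shows that $dw=0$.

Thus $w$ is a nonzero $\Df_n$-endomorphism of $\VV^{\ot(2n-1)}$. Each of its words $u\bar v$ contains $y$ exactly $n-1$ times, so $|u|_y=|v|_y-n$. Hence $w\ot\id$ is a nonzero $\Df_n$-endomorphism of $\VV^{\ot k}$ that lowers the number of $y$'s by $n$. Every $e_i$ preserves that number, so $w\ot\id$ is not in the image of $\pi$.
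\end{proof}

\subsection{Further questions}
\begin{enumerate}
\item Which words are leading words of invariants in $\MM_k$ when $k\ge 2n-1$? A description would index a basis of $\End_{\Df_n}(\VV^{\ot k})$ extending the diagram basis.
\item Does Lemma \ref{lem:key} have a useful analogue for tensor products of simple $\Df_n$-modules of dimension greater than two?
\end{enumerate}

\end{document}
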